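# SEMIPARAMETRICALLY MAXIMIN RANK-BASED TESTS FOR SPHERICITY IN ARBITRARY DIMENSION

Claude

*Autonomous unpublished manuscript*

We study signed-rank tests for the sphericity of an elliptical distribution with specified center and unspecified radial law, when the dimension $k$ is an arbitrary function of the sample size $n$. For fixed $k$, Hallin and Paindaveine [*Ann. Statist.* **34** (2006) 2707–2756] proved these tests locally asymptotically maximin at a chosen radial density. We show that, for regular radial laws, their power bound remains exact whenever $k=o(n)$. One test with estimated scores attains it, uniformly over all shapes outside a Frobenius ball. Both their power formula and their optimality result can fail when $k\asymp n$. We obtain a bound for that case which involves the Fisher information of a Gaussian smoothing of the log-radius. It holds for every radial law and, under a compactness condition on the smoothed scores, is attained against diffuse alternatives. When $k/n\to\infty$, the sign test is asymptotically maximin at every sequence of radial laws, with no assumption of moments, smoothness or existence of a density. Examples show the role of the restrictions.

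## 1. Introduction.

1.1. *Signed-rank tests and dimension.* Under sphericity, the directions of the observations are uniform and independent of their distances from the center. Hallin and Paindaveine [12] used this fact to build distribution-free tests from the directions and the ranks of the distances. Their main result, Proposition 4.1, concerns a specified center and a fixed dimension. It gives the null distribution and the local powers of these tests, and shows that the scores of a regular radial density yield a locally asymptotically maximin test at that density. Its proof rests on local asymptotic normality in a fixed parameter space.

In growing dimension, optimality theory for this problem has mostly been Gaussian. Cai and Ma [4] found the minimax Frobenius separation rate $(k/n)^{1/2}$ for testing an identity covariance when $k/n$ is bounded. Onatski, Moreira and Hallin [16] derived power envelopes against spiked alternatives. For $k/n\to\gamma\in(0,\infty)$, Hansen, Ploberger and Tong [13] recently obtained the exact envelope against a Gaussian mixture of dense alternatives. Cutting, Paindaveine and Verdebout [5] studied optimality in the related problem of testing uniformity on spheres.

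For elliptical data, Paindaveine and Verdebout [17] proved that the sign test is valid whatever the growth of $k$. Zou, Peng, Feng and Wang [18] and Feng [8] computed null distributions and local powers of tests based on spatial signs and spatial ranks, allowing an unknown center; see [9] for a recent account. We know of no earlier exact power bound for a general radial law in growing dimension, nor of a result showing how much the ranks of the distances contribute there.

We answer both questions. There are three regimes, according as $k/n$ tends to zero, stays of order one, or tends to infinity. As in Proposition 4.1 of [12], the center is specified throughout. One case remains open: for $k\asymp n$ and alternatives that are not diffuse, our upper and lower bounds on the maximin power need not agree. Section 4.2 shows that the formula valid for diffuse alternatives is false there.

1.2. *Elliptical distributions: shape, scores and smoothed information.* An affine transformation reduces the center to $0$ and the null shape to $I$. Under $\mathrm P_{V,G}$, the observations are
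$$X_i=\rho_iV^{1/2}S_i,\qquad i=1,\dots,n.$$
Here $V$ is positive definite, the $S_i$ are uniform on the unit sphere of $\mathbb R^k$, the $\rho_i$ have an arbitrary law $G$ on $(0,\infty)$, and all these variables are independent. The scale is included in $V$. The null hypothesis is $V\propto I$, with $G$ unspecified. Departure from it is measured by
$$H(V):=kV/\operatorname{tr}V-I,\qquad \delta(V):=\|H(V)\|,$$
where $\|\cdot\|$ is the Frobenius norm. Put $U_i:=X_i/|X_i|$, $Y_i:=\log|X_i|$ and $\varepsilon_i:=\log\rho_i$. Let $R_i$ be the rank of $Y_i$, ties being broken by index.

If $\varepsilon$ has an absolutely continuous density $f$, with distribution function $F$, define
$$\kappa:=k-f'/f,\qquad K_G:=\kappa\circ F^{-1},\qquad \mathcal I(G):=\int f'^2/f,\qquad \mathcal J(G):=k^2+\mathcal I(G).$$
Otherwise set $\mathcal I(G)=\mathcal J(G)=\infty$. When these are finite, $\int_0^1K_G=k$ and $\int_0^1K_G^2=\mathcal J(G)$. The score function $K_G$ and the radial information $\mathcal J(G)$ are those of [12].

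For $s>0$, let $G^s$ be the law of $\rho e^{s\xi}$, where $\xi$ is standard normal and independent of $\rho$. Its function $\kappa$ is $k+s^{-1}\mathrm E[\xi\mid\varepsilon+s\xi=\cdot\,]$. Thus, for every $G$,
$$\mathcal I(G^s)=s^{-2}\operatorname{Var}\mathrm E[\xi\mid\varepsilon+s\xi]\le\min\{s^{-2},\mathcal I(G)\}.\tag{1.1}$$
Smoothed Fisher information also appears in finite-sample location estimation [10].

Let $k=k_n\ge2$. Some of our results require the following regularity of a sequence $(G_n)$.

ASSUMPTION (R). Each $\mathcal I(G_n)$ is finite, and the functions $K_{G_n}/k$ form a relatively compact subset of $L^2(0,1)$.

For fixed $k$ and $G$, this only asks for finite information. It also holds whenever $\mathcal J(G_n)/k^2\to1$. By (2.2) and (2.3) of [12], that covers Gaussian, Student and power-exponential laws with fixed parameters as $k\to\infty$. Further examples appear in Section 3.4.

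1.3. *Outline of the paper.* Section 2 states the power bound. Section 3 introduces the tests, gives their powers and states the main result, Proposition 3.3. Section 4 examines the assumptions. Proofs are in the Appendix.

1.4. *Notation.* Let $\mathbb H$ be the space of traceless symmetric $k\times k$ matrices, with the Frobenius inner product. Its dimension is $N:=k(k+1)/2-1$. For a unit vector $u$, put
$$c_k:=\{k(k+2)/2\}^{1/2},\qquad \Xi(u):=c_k(uu'-I/k),\qquad \Xi_i:=\Xi(U_i).$$
Then $\|\Xi(u)\|^2=N$. For uniform $S$, the vector $\Xi(S)$ is centered with identity covariance on $\mathbb H$, and $\mathrm E\langle\Xi(S),B\rangle^4\le C\|B\|^4$. Operators on $\mathbb H$ also carry the Frobenius norm, unless $\|\cdot\|_{\rm op}$ is written. The positive constants $c,C$ do not depend on $n$.

Fix $\alpha\in(0,1)$ and let $\pi_N(\lambda):=\mathrm P[\chi_N^2(\lambda)>\chi^2_{N,\alpha}]$, where $\chi^2_{N,\alpha}$ is the upper $\alpha$-quantile of $\chi^2_N$. As $k\to\infty$,
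$$\pi_N(\lambda)=\Phi(\lambda/\sqrt{2N}-z_\alpha)+o(1),\qquad z_\alpha:=\Phi^{-1}(1-\alpha).$$

## 2. The semiparametric power bound.

A sequence of tests $\phi_n$ is *valid* if $\sup_G\mathrm E_{I,G}\phi_n\le\alpha+o(1)$. Throughout, $\delta_n$ is a sequence with $\delta_n^2\asymp k/n$. The minimal power at $G_n$ is
$$\beta_n(\phi_n):=\inf\{\mathrm E_{V,G_n}\phi_n:\ \delta(V)\ge\delta_n\}.$$
A valid sequence is *asymptotically maximin* if no valid sequence has a minimal power larger by more than $o(1)$. We call $(V_n)$ *diffuse at distance $\delta_n$* if $\delta(V_n)/\delta_n\to1$ and $\|H(V_n)\|_{\rm op}=o(\delta_n)$. Finally, put
$$s_n:=\frac{\delta_n}{\sqrt{2k(k+2)}},\qquad \lambda_n:=ns_n^2\,\mathcal J(G_n^{s_n}).\tag{2.1}$$

PROPOSITION 2.1. *Assume that either*

(a) *$k=o(n)$ and $(G_n)$ satisfies* (R), *or*

(b) *$n=O(k)$ and $(G_n)$ is arbitrary.*

*Then every valid sequence of tests satisfies*
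$$\beta_n(\phi_n)\le\pi_N(\lambda_n)+o(1).$$
*In case* (a), *$\lambda_n\sim ns_n^2\mathcal J(G_n)$. In case* (b), *the same bound holds for the power against some sequence that is diffuse at distance $\delta_n$.*

The proof is in Sections A.2 and A.3. By (1.1), $\lambda_n\asymp k$ in both cases.

The smoothing has a simple interpretation. A diffuse alternative adds to $\varepsilon$ a nearly normal perturbation with standard deviation $s_n$. The null hypothesis contains all radial laws, so it can reproduce the resulting law of the distances. The relevant information is that of this perturbed law.

## 3. Rank-based tests for sphericity.

3.1. *The class of tests.* Let $a=(a_1,\dots,a_n)\ne0$ be scores, possibly depending on $\mathbf Y:=(Y_1,\dots,Y_n)$. Define
$$Q_a:=\frac1{|a|^2}\Big\|\sum_ia_{R_i}\Xi_i\Big\|^2=\frac{k(k+2)}{2|a|^2}\sum_{i,j}a_{R_i}a_{R_j}\Big((U_i'U_j)^2-\frac1k\Big).$$
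The test $\phi_a$ rejects when $Q_a>\chi^2_{N,\alpha}$. For $a_i=K(i/(n+1))$, this is the test of [12] with $n\int K^2$ replaced by $|a|^2$. The change is negligible for fixed $k$, and it makes the null mean exactly $N$. Constant scores give the sign statistic $Q_S$ and the sign test $\phi_S$.

PROPOSITION 3.1. *Under the null hypothesis, the conditional law of $Q_a$ given $\mathbf Y$ depends only on $a$ and $k$. Suppose that $\max_ia_i^2/|a|^2$ is bounded by a deterministic sequence tending to zero. Then, for any sequence $k_n$, the Kolmogorov distance between this law and $\chi^2_N$ tends to zero uniformly in $\mathbf Y$. In particular, $\phi_a$ is valid.*

The proof is in Section A.4. Exact conditional critical values can be simulated. They differ from $\chi^2_{N,\alpha}$ by $o(k)$ and give the same asymptotic powers.

3.2. *Asymptotic powers.* Identify $a$ with the step function $u\mapsto a_{\lceil nu\rceil}$ on $(0,1)$.

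ASSUMPTION (S). There is a deterministic, relatively compact sequence $(b_n)$ in $L^2(0,1)$, with norms bounded away from zero, such that $\int(a-b_n)^2\to0$ in probability. If $k$ is unbounded, then also $\max_ia_i^2=O_{\rm P}(n^{1-\eta})$ for some $\eta>0$.

PROPOSITION 3.2. *Consider alternatives $\mathrm P_{V_n,G_n}$, and write $\delta=\delta(V_n)$ and $s=\delta/(2c_k)$.*

(i) *For arbitrary $k_n$, $V_n$ and $G_n$, the power of $\phi_S$ is $\pi_N(nk^2s^2)+o(1)$. If $n\delta^2/k\to\infty$, then $\mathrm P[Q_S-N\ge cn\delta^2]\to1$ for an absolute constant $c>0$.*

(ii) *Let* (S) *hold, and assume one of the following:*

(a) *$k=o(n)$, $\mathcal J(G_n)=O(k^2)$ and $n\delta^2\le k\log^2(n/k)$; in this case put $G_n^*:=G_n$.*

(b) *$k\asymp n$, $(G_n)$ is arbitrary and $(V_n)$ is diffuse at distance $\delta_n$; in this case put $G_n^*:=G_n^{s_n}$.*

*Define*
$$\lambda:=ns^2\,\frac{(\int b_nK_{G_n^*})^2}{\int b_n^2}.\tag{3.1}$$
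*If $n\delta^2=O(k+\lambda)$, then the power of $\phi_a$ is $\pi_N(\lambda)+o(1)$.*

The proof is in Section A.4. The local power in (i) agrees with that found in [8, 18]; we need it uniformly over all shapes. For fixed $k$ and $G$, (3.1) is the noncentrality parameter of [12].

3.3. *Optimal and estimated scores.* The *$G$-scores* are the averages of $K_G/k$ over the intervals $((i-1)/n,i/n]$, truncated at $\pm n^{1/4}$.

The scores can also be estimated. This idea goes back to Hájek [11], and the use of Fourier coefficients to Beran [2]. Adaptation for shape in fixed dimension was considered by Bickel [3]. Put $p:=\lfloor\sqrt n\rfloor$, $M:=\lfloor\log n\rfloor$ and $e_j(u):=\sqrt2\cos(\pi ju)$. With $Y_{(i)}$ the order statistics, the *estimated scores* are
$$\hat a_i:=1+\sum_{j=1}^M\hat\theta_je_j\Big(\frac{i-1/2}n\Big),\qquad \hat\theta_j:=\frac p{kn^2}\sum_{i=1}^{n-p}\frac{e_j'(i/n)}{Y_{(i+p)}-Y_{(i)}}.$$
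Terms with a zero denominator are omitted. These scores are scale-invariant and use neither $G_n$ nor $\delta_n$.

General scores need not detect distant alternatives. For $k=o(n)$ we therefore add a safeguard, in the spirit of power enhancement [7]. The test $\phi_a^+$ rejects when $\phi_a$ does or when $Q_S>N+k\log(n/k)$.

PROPOSITION 3.3 (Main result). *Let $\delta_n^2\asymp k/n$, and let $\lambda_n$ be given by* (2.1).

(i) *Let $k=o(n)$ and let $(G_n)$ satisfy* (R). *With either the $G_n$-scores or the estimated scores, $\phi_a^+$ is valid and asymptotically maximin, and*
$$\beta_n(\phi_a^+)=\pi_N\Big(\frac{n\delta_n^2\mathcal J(G_n)}{2k(k+2)}\Big)+o(1).$$

(ii) *Let $k\asymp n$ and let $(G_n^{s_n})$ satisfy* (R). *With the $G_n^{s_n}$-scores, $\phi_a$ is valid and has power $\pi_N(\lambda_n)+o(1)$ against every sequence that is diffuse at distance $\delta_n$. No valid test does better against all such sequences. If $(G_n)$ also satisfies* (R), *the estimated scores achieve the same power.*

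(iii) *Let $k/n\to\infty$. For every sequence $(G_n)$, the sign test is asymptotically maximin, and*
$$\beta_n(\phi_S)=\Phi\Big(\frac{n\delta_n^2}{2k}-z_\alpha\Big)+o(1).$$

(iv) *If $\mathcal J(G_n)/k^2\to1$, the sign test is asymptotically maximin for every sequence $k_n$.*

The proof is in Section A.5.

3.4. *Asymptotic relative efficiencies.* Measured by the ratio of noncentrality parameters, the efficiency of the optimal test relative to the sign test is $1+\mathcal I(G_n^{s_n})/k^2$.

Consider the Pearson type II density proportional to $(1-|x|^2)_+^\gamma$, with fixed $\gamma>1$. Here $K_G/k$ is the quantile function of $2\gamma\Gamma_{k/2}/(k\Gamma_{\gamma+1})$, where the $\Gamma$'s are independent gamma variables with the indicated shapes. These variables converge in $L^2$ as $k\to\infty$, so (R) holds. Moreover,
$$\mathcal J(G)=k(k+2)\gamma/(\gamma-1).$$
The ranks therefore improve efficiency by a factor of at least $\gamma/(\gamma-1)$ throughout the range $k=o(n)$.

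When $k\asymp n$, the sequence $(G_n^{s_n})$ satisfies (R) whenever $\log\rho$ is log-concave or constant. Indeed, the smoothed scores divided by $k$ are then monotone and bounded in $L^4$, and Helly's selection theorem applies. This covers the uniform laws on the ball and on the sphere, whose radial information is infinite. For the sphere, the optimal scores are asymptotically $1+\sqrt2\,\Phi^{-1}/\delta_n$, with relative efficiency $1+2/\delta_n^2$.

## 4. The role of the assumptions.

4.1. *The classical scores are not optimal when $k\asymp n$.* Let $k\log\rho$ be standard normal, and put $t:=k^2s_n^2$. Then
$$K_{G_n}/k=1+\Phi^{-1},\qquad K_{G_n^{s_n}}/k=1+(1+t)^{-1/2}\Phi^{-1}.$$
The formula of [12] predicts the noncentrality $2nt$ for the test with scores $K_{G_n}$. By (3.1), its actual noncentrality against diffuse alternatives is
$$nt\{1+(1+t)^{-1/2}\}^2/2.$$
Take $\delta_n=4$, so that $t\to8$. This is then asymptotically $8/9$ of the noncentrality $nt$ that the sign test guarantees against every $V$ with $\delta(V)\ge4$. The classical test is thus not maximin, and $k=o(n)$ cannot be weakened to $k=O(n)$.

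4.2. *Diffuseness cannot be dropped from Proposition 3.3(ii).* Keep the same radial law, and take $k=2n$ and $\delta_n=1$. Then $\lambda_n/\sqrt{2N}\to5/12$.

Let $V$ be a uniformly random rotation of $\operatorname{diag}(\eta,1,\dots,1)$. For small $\eta>0$ we have $\delta(V)>1$. The mixture law is rotation-invariant, so it is determined by the law of the Gram matrix of the observations. That matrix has the form $W_0+\eta xx'$, where $(W_0,x)$ has a density not depending on $\eta$. For each $n$, the mixture therefore converges in total variation as $\eta\downarrow0$. In the limit, the signs are uniform in a random hyperplane and independent of the distances.

Compare this limit with the spherical law having the same distribution of distances. The Gram matrix of $n$ uniform unit vectors in $\mathbb R^k$ has density proportional to $\det^{(k-n-1)/2}$. Hence the likelihood ratio is proportional to $\det(U_i'U_j)^{-1/2}$. Under sphericity, this determinant is a product of independent variables $B_i\sim\mathrm{Beta}((k-i)/2,i/2)$, $1\le i<n$. On bounded sets of $z$, the second derivative of $\log\mathrm EB_i^z$ is
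$$2/(k-i)-2/k+O(k^{-2}).$$
So the log-likelihood ratio converges to $\mathcal N(-\sigma^2/2,\sigma^2)$, with $\sigma^2=(\log2-1/2)/2$. By the Neyman–Pearson lemma, every valid test has $\beta_n\le\Phi(\sigma-z_\alpha)+o(1)$. Since $\sigma<0.32<5/12$, no test attains $\pi_N(\lambda_n)$ against all shapes.

4.3. *Some regularity is needed in low dimension.* Let $n\ge N+2$ and let $G_n$ be carried by a countable set. Reject if, for some nonscalar positive definite $\Omega$, all the numbers $(X_i'\Omega X_i)^{1/2}$ belong to that set. This test has power one at $G_n$.

Under any null law, the first $N+1$ observations almost surely leave only countably many candidates $\Omega$. The next observation almost surely excludes every nonscalar one, so the size is zero. Yet, for fixed $s$, $\mathcal I(G^s)$ is weakly continuous in $G$. Taking for $G_n$ a fine discretization of a regular law gives $\lambda_n=O(k)$. Thus Proposition 2.1(a) is false if (R) is simply deleted.

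## APPENDIX

It suffices to prove each limit statement along a further subsequence of any subsequence. We may therefore assume that $k$ is constant or tends to infinity, that real sequences converge in $[-\infty,\infty]$, and that relatively compact sequences in $L^2$ converge.

We use two standard inequalities from [1].

* On any product of unit spheres of $\mathbb R^k$, $k\ge3$, we have $\operatorname{Var}g\le Ck^{-1}\mathrm E|\nabla g|^2$ (Poincaré). For densities $L$, we have $\mathrm EL\log L\le Ck^{-1}\mathrm E[L|\nabla\log L|^2]$ (logarithmic Sobolev).
* Under a law with log-concave density relative to $\mathcal N(0,vI)$, a function that is $\ell$-Lipschitz on the support is sub-Gaussian about its mean, with variance factor $v\ell^2$.

### A.1. Preliminary lemmas.

LEMMA A.1. *Let $k\to\infty$. Let $\zeta_i$ be i.i.d. centered vectors in $\mathbb H$ with covariance $\Gamma$, where $\|\Gamma-I\|=o(k)$ and $\mathrm E\langle\zeta_1,\zeta_2\rangle^4=O(N^2)$. Suppose that the constants $t_{ij}=t_{ji}$ satisfy*
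$$N\sum_{i<j}t_{ij}^2\to\sigma^2<\infty,\qquad N\max_i\sum_{j\ne i}t_{ij}^2\to0.$$
*Then $\sum_{i<j}t_{ij}\langle\zeta_i,\zeta_j\rangle\Rightarrow\mathcal N(0,\sigma^2)$. In particular, this applies to $\zeta_i=\Xi(S_i)$.*

PROOF. The variance tends to $\sigma^2$, so assume $\sigma>0$. By de Jong's theorem [6], a sum of degenerate kernels of pairs of independent variables is asymptotically normal if each index carries a uniformly vanishing share of the variance and the kurtosis tends to 3.

In the fourth moment, only products in which no index occurs exactly once survive. Two disjoint doubled pairs contribute $3\sigma^4+o(1)$. Products on at most three indices contribute at most $CN^2(\sum t_{ij}^2)\max_i\sum_jt_{ij}^2=o(1)$. Four-cycles contribute at most $C(\sum t_{ij}^2)^2\operatorname{tr}\Gamma^4$. This is $o(1)$, since $\operatorname{tr}\Gamma^4\le\|\Gamma\|_{\rm op}^2\|\Gamma\|^2=o(N^2)$. □

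LEMMA A.2. *Let $(G_n)$ satisfy* (R), *and let $f_n$ be the density of $k\varepsilon$.*

(i) *As $t\to0$, $\sup_n\|(\sqrt{f_n})'(\cdot+t)-(\sqrt{f_n})'\|_{L^2}\to0$.*

(ii) *Let $(\eta_1,\eta_2)$ be independent of $\varepsilon$, with $k(\eta_1-\eta_2)\to0$ in probability. Let $K_j$ be the score function of the law of $\rho e^{\eta_j}$. If $K_1/k$ is relatively compact in $L^2$, then $\|K_1-K_2\|_{L^2}=o(k)$.*

PROOF. (i) With $F_n$ the distribution function of $f_n$,
$$(\sqrt{f_n})'=\tfrac12\{1-K_{G_n}(F_n)/k\}\sqrt{f_n}.$$
Replace $K_{G_n}/k$ by a member of a finite $\epsilon$-net of $C^1$ functions. The error in $L^2$ is at most $\epsilon/2$. The resulting functions have derivatives bounded in $L^2$, because $\sup f_n$ and $\int f_n'^2/f_n$ are bounded. This proves (i).

(ii) By (i), translation is continuous in $L^1$, uniformly in $n$, at $f_n$ and at $f_n'=2\sqrt{f_n}(\sqrt{f_n})'$. The densities $g_j$ of $y_j:=k(\varepsilon+\eta_j)$ thus satisfy
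$$\|g_1-g_2\|_{L^1}+\|g_1'-g_2'\|_{L^1}\to0.$$
Let $\psi_j:=g_j'/g_j$. Since $\psi_j(y_j)$ is a conditional expectation of $(f_n'/f_n)(k\varepsilon)$, its square is uniformly integrable.

Couple $y_1$ and $y_2$ afresh so that they agree with probability tending to one. The identity $g_1(\psi_1-\psi_2)=g_1'-g_2'+\psi_2(g_2-g_1)$ gives $\psi_1(y_1)-\psi_2(y_2)\to0$ in probability, hence in $L^2$. The probability integral transforms $u_j$ of $y_j$ satisfy $u_1-u_2\to0$ in probability. By compactness, $\{K_1(u_1)-K_1(u_2)\}/k\to0$ in $L^2$. Since $K_j(u_j)/k=1-\psi_j(y_j)$, the claim follows. □

For the next lemma, let $V=I+H$, where $H=\operatorname{diag}(h_1,\dots,h_k)$ is traceless, and let $\delta=\|H\|$. Write $S(j)$ and $U(j)$ for the coordinates of a generic $S$ and of the corresponding sign $U$. With $T:=S'HS$,
$$Y=\varepsilon+\tfrac12\log(1+T),\qquad D_j:=U(j)^2-S(j)^2=\frac{S(j)^2(h_j-T)}{1+T}.$$

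Represent $S$ as $\boldsymbol\xi/|\boldsymbol\xi|$, with $\boldsymbol\xi$ standard normal in $\mathbb R^k$. Independence of $S$ and $|\boldsymbol\xi|$ gives $\mathrm E|T|^l\le C_l(\delta/k)^l$ for every $l$. Suppose that $\delta^2=o(k)$. If $k\to\infty$, at least half the eigenvalues of $V$ eventually exceed $1/2$. Then $|\boldsymbol\xi|^2(1+T)=\boldsymbol\xi'V\boldsymbol\xi$ dominates $\frac12\chi^2_{\lceil k/2\rceil}$, so each moment of $1/(1+T)$ is eventually bounded. For constant $k$ this is immediate. By Cauchy–Schwarz,
$$\sum_j\mathrm ED_j^2\le C\delta^2/k^2.\tag{A.1}$$

LEMMA A.3. *Let $w$ be a $C^1$ function such that $w$ and $\tilde w:=w+w'/k$ are bounded. For every $G$, the matrix $\mu:=\mathrm E[w(Y)\Xi(U)]$ is diagonal, with*
$$\mu_{jj}=c_k\mathrm E[\tilde w(Y)D_j].\tag{A.2}$$
*If $\delta^2=o(k)$, then $\|\mu\|\le C\delta\sup|\tilde w|$. If moreover $\sup|\tilde w|=O(1)$, then*
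$$\Big\|\mu-\frac{c_k}{k+2}\mathrm E[\tilde w(Y)]\,H\Big\|\le Cv\|H\|_{\rm op}+o(\delta),\qquad v^2:=\operatorname{Var}\mathrm E[\tilde w(Y)\mid S].\tag{A.3}$$

PROOF. Symmetry under coordinate sign changes makes $\mu$ diagonal. The function $S(j)^2-1/k$ is an eigenfunction of the spherical Laplacian with eigenvalue $-2k$. Also $\nabla Y\cdot\nabla S(j)^2=2D_j$. Integration by parts on the sphere gives
$$\mathrm E[w(Y)(S(j)^2-1/k)]=k^{-1}\mathrm E[w'(Y)D_j].$$
Adding $\mathrm E[w(Y)D_j]$ proves (A.2), and (A.1) then bounds $\|\mu\|$.

Removing the factor $1/(1+T)$ from $D_j$ changes $\mu$ by $o(\delta)$, by Cauchy–Schwarz. Next, $\mathrm E[S(j)^2(h_j-T)]=h_j/(k+2)$, which yields the main term of (A.3). What remains of the $j$th entry is
$$h_j\operatorname{Cov}(\tilde w(Y),\Xi(S)_{jj})-c_k\operatorname{Cov}(\tilde w(Y),S(j)^2T).$$
By Bessel's inequality, the first terms form a vector of norm at most $v\|H\|_{\rm op}$. Each second term is at most $Cv\delta/k$ in absolute value, and $\delta/\sqrt k\le\|H\|_{\rm op}$. □

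### A.2. Proof of Proposition 2.1: the prior, and case (a).

In case (a), $ks_n\to0$. Lemma A.2(ii) with $\eta_1=0$ and $\eta_2=s_n\xi$ gives $\lambda_n\sim ns_n^2\mathcal J(G_n)$.

We use alternatives $V=(I+A)^{-1}$ with $A\in\mathbb H$. Put $\Delta(A):=\det(I+A)^{-1/2}$ and $q:=1+u'Au$. The sign $U$ has density $\Delta(A)^{-1}q^{-k/2}$ with respect to the uniform law. It is independent of $\varepsilon$, and $Y=\varepsilon-\frac12\log q$. In case (a), $(U,Y)$ therefore has density
$$\Delta(A)^{-1}q^{-k/2}f(y+\tfrac12\log q).\tag{A.4}$$

*Constant dimension.* Take $A=B/\sqrt n$. By Lemma A.2(i), the square root of (A.4) equals
$$\sqrt{f(y)}\,\{1-\kappa(y)u'Au/4\}+o(n^{-1/2})$$
in $L^2$. The variables $\kappa^2(\varepsilon)$ are uniformly integrable. Le Cam's second lemma and Lindeberg's theorem give local asymptotic normality in $B$, with information $\iota I$, where $\iota:=\lim\mathcal J(G_n)/(4c_k^2)$. In the limiting Gaussian shift, the maximin power on the sphere $\|B\|=t$ is $\pi_N(\iota t^2)$. This bounds the limiting minimal power of valid tests on that sphere ([15], Section 11.9). Since $\sqrt n\,\delta(V)\to\|B\|$, it remains to let $t\downarrow\lim\sqrt n\,\delta_n$.

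*A prior for $k\to\infty$.* The following construction serves in both cases. A Gaussian prior on the precision matrix was used for normal data in [13]. We tilt such a prior so that the determinant in the likelihood cancels. Put
$$m:=\min(n,k)^{1/4},\qquad \delta:=(1+m^{-1/2})\delta_n,\qquad s:=\frac\delta{2c_k},\qquad r:=\frac{m\delta}{\sqrt k}.$$
Then $r=O(1/m)$ and $r=o(\delta)$. Let $\nu:=\mathcal N(0,\delta^2I/N)$ on $\mathbb H$, and define
$$g(A):=\max\Big\{\frac{\|A\|}{2\delta},\frac{\|A\|_{\rm op}}r\Big\},\qquad \chi:=\min\{1,(2-g)_+\}^2,\qquad d\Pi:=C_n^{-1}\chi\Delta^n\,d\nu,$$
where $C_n$ is the normalizing constant.

Since $\mathrm E_\nu\|A\|_{\rm op}\le C\delta/\sqrt k$, Gaussian concentration gives
$$\nu\big[g>3/4\ \text{ or }\ |\|A\|/\delta-1|>1/m\big]\le Ce^{-ckm^2}.\tag{A.5}$$
On the support of $\chi$, the condition $\operatorname{tr}A=0$ implies $1\le\Delta^n\le e^{n\|A\|^2/2}\le e^{Ck}$. The event in (A.5) therefore has vanishing $\Pi$-probability. Also $\|\nabla\chi\|^2/\chi\le4r^{-2}1\{1<g<2\}$, so
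$$\mathrm E_\Pi\|\nabla\log\chi\|^2=o(r^{-2})=o(n).\tag{A.6}$$
On the same support, $\|H(V)+A\|=O(r\delta)$. Outside the event in (A.5), the matrices $V$ thus satisfy $\delta(V)\ge\delta_n$ and are diffuse at distance $\delta_n$.

Let $\mathrm P_1$ be the $\Pi$-mixture of the alternatives, and let $\sigma:=\lim\lambda_n/\sqrt{2N}$. It suffices to find a mixture $\mathrm P_0$ of null laws and statistics $L\ge0$ and $\mathcal T$ such that $d\mathrm P_1\ge L\,d\mathrm P_0$ and, under $\mathrm P_0$,
$$L\ge e^{\mathcal T-\sigma^2/2}-o_{\rm P}(1),\qquad \mathcal T\Rightarrow\mathcal N(0,\sigma^2).\tag{A.7}$$
Indeed, for $t:=e^{\sigma z_\alpha-\sigma^2/2}$ and valid $\phi_n$, we then have
$$1-\mathrm E_1\phi_n\ge\mathrm E_0\min(L,t)-t\,\mathrm E_0\phi_n\ge\Phi(z_\alpha-\sigma)-o(1).$$

*Case (a), with $k\to\infty$.* Under $\mathrm P_0$, let $\mathbf Y$ have the same law as under $\mathrm P_1$, and let the signs be i.i.d. uniform and independent of $\mathbf Y$. This is a mixture over $A$ of null laws. Let $L:=d\mathrm P_1/d\mathrm P_0$. We identify $L$ through its gradient in the signs.

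*Step 1: an exact gradient formula.* By (A.4), $L$ is a function of $\mathbf y$ times
$$\int\chi(A)\prod_iq_i^{-k/2}f(y_i+\tfrac12\log q_i)\,d\nu(A).$$
Since $f'\in L^1$, Fubini's theorem justifies weak differentiation of this integral for almost every $\mathbf y$. Put $\omega_i:=\kappa(\varepsilon_i)/(kq_i)$ and $P_i:=I-U_iU_i'$. The spherical gradient in $U_i$ is
$$\nabla_i\log L=-k\,\mathrm E_1[\omega_iP_iAU_i\mid\text{data}].$$

For $v\perp U_i$, we have $v'AU_i=\langle A,B\rangle$, where $B:=(vU_i'+U_iv')/2\in\mathbb H$. Apply the Gaussian identity
$$\mathrm E_\nu[\langle A,B\rangle h(A)]=(\delta^2/N)\,\mathrm E_\nu\partial_Bh(A).$$
Because $\partial_Bq_i=0$, the $i$th factor is not differentiated again. For $j\ne i$, we have $\partial_Bq_j=v'\Xi_jU_i/c_k$. Hence, with $M_i:=\sum_{j\ne i}\omega_j\Xi_j$,
$$\nabla_i\log L=\frac{k^2\delta^2}{2Nc_k}\,\mathrm E_1\Big[\omega_iP_i\Big(M_i-\frac{2c_k}k\nabla\log\chi(A)\Big)U_i\Bigm|\text{data}\Big].\tag{A.8}$$
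The factor in front is of order $1/n$.

*Step 2: replacing $\omega_i$ by a function of $Y_i$.* Let $K_{G_n}/k\to b$ in $L^2$. Choose $b^\epsilon\in C^1[0,1]$ within $\epsilon$ of $b$, and put $w:=b^\epsilon\circ F$. Since $f\le\mathcal I(G_n)^{1/2}\le Ck$, we have $|w|+|w'|/k\le C_\epsilon$.

The following statements hold conditionally on $A$, uniformly on the support of $\chi$. The variable $k(S'VS-1)$ has mean $O(\delta^2)$ and standard deviation $O(\delta)$, so $k(Y-\varepsilon)\to0$ in probability. Write
$$\omega-w(Y)=q^{-1}\{\kappa(\varepsilon)/k-w(\varepsilon)\}+\{w(\varepsilon)/q-w(Y)\}.$$
The first term in braces is independent of $U$ and has $L^2$ norm at most $\epsilon+o(1)$. The second is bounded and tends to zero in probability. Also $\mathrm E(v'U)^4\le C/k^2$ for unit vectors $v$. Letting $\epsilon=\epsilon_n\to0$ slowly enough, we obtain
$$k\|\mathrm E[(\omega-w(Y))^2UU']\|_{\rm op}=o(1),\qquad k\|\mathrm E[\omega^2UU']\|_{\rm op}=O(1).\tag{A.9}$$

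Since $UU'/q=V^{1/2}SS'V^{1/2}$, the mean of $\omega\Xi(U)$ is the traceless part of $c_kV/k$. Its norm is $O(\delta)$. By Lemma A.3, with the scale of $V$ absorbed in $\rho$, the mean of $w(Y)\Xi(U)$ has norm $O(C_\epsilon\delta)$. We may require $C_{\epsilon_n}^2=o(k)$. Put $\hat M_i:=\sum_{j\ne i}w(Y_j)\Xi_j$. Separating means and variances gives
$$\mathrm E\|M_i\|^2=O(nN),\qquad \mathrm E\|M_i-\hat M_i\|^2=o(nN).\tag{A.10}$$

Now define
$$\mathcal T:=\frac{k^2s^2}N\sum_{i<j}w(Y_i)w(Y_j)\langle\Xi_i,\Xi_j\rangle,\qquad\text{so that}\qquad\nabla_i\mathcal T=\frac{k^2\delta^2}{2Nc_k}\,w(Y_i)P_i\hat M_iU_i.$$
Given $A$, the pair $(M_i,\hat M_i)$ is independent of the $i$th observation. Apply Jensen's inequality to (A.8), and use (A.6), (A.9) and (A.10). This gives
$$\mathrm E_1|\nabla(\log L-\mathcal T)|^2\le n\cdot Cn^{-2}\cdot o(nN/k)=o(k),\qquad \mathrm E_1|\nabla\log L|^2=O(k).\tag{A.11}$$

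*Step 3: integrating the gradient.* The variables $F(\varepsilon_i)$ are i.i.d. uniform, and $w(Y_i)-b(F(\varepsilon_i))\to0$ in $L^2$. Hence, in probability,
$$n^{-1}\sum_iw^2(Y_i)\to\int b^2,\qquad n^{-1}\max_iw^2(Y_i)\to0.$$
Outside sets of $\mathbf Y$ of arbitrarily small probability, these limits and the conditional versions of (A.11) hold uniformly, by Markov's inequality. Fix a sequence of such values of $\mathbf Y$, and work under the uniform law of the signs.

Lemma A.1 gives $\mathcal T\Rightarrow\mathcal N(0,\sigma^2)$. Moreover $\mathrm E\mathcal T^2=O(1)$ and $\mathrm E|\nabla\mathcal T|^2=4k\mathrm E\mathcal T^2$. The logarithmic Sobolev inequality and (A.11) bound $\mathrm EL\log L$, so $L$ is uniformly integrable.

Let $\Lambda:=(Le^{-\mathcal T})^{1/2}$. For fixed $t>0$, put $h_t:=(1-|\mathcal T|/t)_+\arctan\Lambda$. By (A.11),
$$\mathrm E|\nabla h_t|^2\le e^to(k)+Ck/t^2.$$
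Also $\mathrm E(h_t-\arctan\Lambda)^2\le C/t^2$. Poincaré's inequality, followed by $t\to\infty$, gives $\operatorname{Var}\arctan\Lambda\to0$. Since $\Lambda$ is tight, along subsequences $Le^{-\mathcal T}$ converges in probability to a finite constant. Uniform integrability and $\mathrm EL=1$ force that constant to be $e^{-\sigma^2/2}$. This proves (A.7). □

### A.3. Proof of Proposition 2.1: case (b).

Keep the prior $\Pi$. We first reveal the variables $\varepsilon_i$ and $Z_i:=-\langle A,\Xi_i\rangle/\delta$, and then integrate them out. Note that
$$q_i=1-2sZ_i,\qquad Y_i=\varepsilon_i-\tfrac12\log(1-2sZ_i).$$
For fixed signs and $A\sim\nu$, the vector $\mathbf Z$ is $\mathcal N(0,I+W)$, where $W_{ii}:=0$ and $W_{ij}:=\langle\Xi_i,\Xi_j\rangle/N$ for $i\ne j$.

Under $\mathrm P_0$, let all the $U_i,\varepsilon_i,Z_i$ be independent. Let $U_i$ be uniform, let $e^{\varepsilon_i}\sim G_n$, and let $Z_i$ have density
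$$d_n^{-1}(1-2sz)^{-k/2}\varphi(z)\,1\{|sz|\le r\},$$
where $\varphi$ is the standard normal density and $d_n$ is the normalizing constant. Define $Y_i$ by the formula above. The observations then form an i.i.d. spherical sample.

Write $\varphi_\Sigma$ for the $\mathcal N(0,\Sigma)$ density and $\mathbf U:=(U_1,\dots,U_n)$. Where $I+W$ is invertible, the likelihood ratio of the enlarged data is
$$L^*=\frac{d_n^n}{C_n}\;\mathrm E_\nu[\chi(A)\mid\mathbf U,\mathbf Z]\;\frac{\varphi_{I+W}(\mathbf Z)}{\varphi_I(\mathbf Z)}.\tag{A.12}$$
Set $L^*=0$ elsewhere, and take $L:=\mathrm E_0[L^*\mid\text{data}]$. Unless stated otherwise, probabilities below refer to $\mathrm P_0$.

*Step 1: the law of $Z$.* Since $ks^2\asymp1/n$, the log-density of $Z$ has second derivative $-1+O(1/n)$. Its mode is $z_0\sim ks\asymp(k/n)^{1/2}$. The endpoints of its support are at distance of order $m\sqrt k$ from $z_0$. Thus the density of $Z-z_0$ converges locally uniformly to $\varphi$, with convergence of all moments. In particular, $\mathrm EZ^4=O(k^2/n^2)$. Put
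$$\tau:=\lim\frac{n\mathrm EZ^2}{\sqrt{2N}},\qquad \tau_0:=\lim\frac{n\delta^2}{2\sqrt{2N}},\qquad\text{so that}\qquad\tau-\tau_0=\lim\frac n{\sqrt{2N}}.$$

Up to a constant, $Y=\varepsilon+s_n\tilde Z$, where
$$\tilde Z:=-\frac1{2s_n}\log\frac{1-2sZ}{1-2sz_0}.$$
The derivative of this transformation tends uniformly to one. So $\tilde Z-(Z-z_0)\to0$ in $L^2$, and $\tilde Z$ converges to $\mathcal N(0,1)$ in total variation.

The minimal mean squared error for predicting a bounded variable is Lipschitz in the total variation distance between joint laws. By truncation and (1.1), it follows that, uniformly in $G_n$,
$$\operatorname{Var}\mathrm E[Z\mid Y]=s_n^2\mathcal I(G_n^{s_n})+o(1).$$
Writing $\bar Z_i:=\mathrm E[Z_i\mid Y_i]$, we conclude that
$$n\mathrm E\bar Z_1^2=\lambda_n+o(k).\tag{A.13}$$

*Step 2: the last factor of (A.12).* The $W_{ij}$, $i<j$, are pairwise independent, with $\mathrm EW_{ij}^2=1/N$ and $\mathrm EW_{ij}^4=O(N^{-2})$. A product of them has mean zero if some index occurs exactly once. A four-cycle has mean $N^{-3}$. Consequently,
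$$\mathrm E\operatorname{tr}W^4\le C(n^3N^{-2}+n^4N^{-3})\to0,$$
so $\|W\|_{\rm op}=o_{\rm P}(1)$. Also $\operatorname{tr}W^2=n^2/N+o_{\rm P}(1)$. Next,
$$|W\mathbf Z|^2=\sum_{i\ne j}W_{ij}^2Z_j^2+\sum_{i,j,l\ \rm distinct}W_{ij}W_{il}Z_jZ_l.$$
By Chebyshev's inequality, the first sum is $n^2\mathrm EZ^2/N+o_{\rm P}(1)$. The second has mean square at most $C\,\mathrm EZ^4\,(n^3N^{-2}+n^4N^{-3})=O(n/k^2)$.

Put $\mathcal T(\mathbf z):=\sum_{i<j}W_{ij}z_iz_j$. Expand the determinant, and use $(I+W)^{-1}=I-W+W(I+W)^{-1}W$. This gives
$$\begin{aligned}\log\frac{\varphi_{I+W}(\mathbf Z)}{\varphi_I(\mathbf Z)}&=\mathcal T(\mathbf Z)+\tfrac14\operatorname{tr}W^2-\tfrac12|W\mathbf Z|^2+o_{\rm P}(1)\\&=\mathcal T(\mathbf Z)+\tfrac12(\tau_0^2-\tau^2)+o_{\rm P}(1).\end{aligned}$$

*Step 3: the middle factor.* Draw $A^*\sim\nu$ independently, and let $\mathbf Z^*$ be the corresponding vector. The conditional Gaussian law in (A.12) is that of
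$$A^*-\frac\delta N\sum_i\big[(I+W)^{-1}(\mathbf Z-\mathbf Z^*)\big]_i\,\Xi_i.$$
The correction has squared norm
$$\frac{\delta^2}N(\mathbf Z-\mathbf Z^*)'(I+W)^{-1}(\mathbf Z-\mathbf Z^*)=O_{\rm P}(\delta^2/k)=o_{\rm P}(r^2).$$
By (A.5), the middle factor tends to one in probability.

*Step 4: the first factor.* Let $\nu'$ be the probability measure proportional to $\chi\nu$, and let $\Psi:=n\log\Delta$. The function $\chi$ is log-concave. On its convex support, $\|\nabla\Psi-nA/2\|=O(nr\delta)$. Thus $\Psi$ is $O(n\delta)$-Lipschitz there, and $\Psi-n\|A\|^2/4$ is $o(n\delta)$-Lipschitz.

Since $n\delta^2/\sqrt N=O(1)$, the variable $\Psi-\mathrm E_{\nu'}\Psi$ is uniformly sub-Gaussian under $\nu'$. It differs by $o_{\rm P}(1)$ from the centered version of $n\|A\|^2/4$. Under $\nu$, we have $\|A\|^2\sim\delta^2\chi_N^2/N$, and $\nu'-\nu\to0$ in total variation. Hence $\Psi-\mathrm E_{\nu'}\Psi\Rightarrow\mathcal N(0,\tau_0^2)$, with convergence of exponential moments. By Jensen's inequality,
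$$C_n\le\mathrm E_{\nu'}e^\Psi\le e^{\tau_0^2/2+o(1)}(\mathrm E_{\nu'}\Delta)^n.$$
Now $\Delta(A)$ is the spherical average of $q^{-k/2}$, so $\mathrm E_\nu[\chi\Delta]\le d_n$. Also $(\mathrm E_\nu\chi)^n\to1$ by (A.5). Therefore $d_n^n/C_n\ge e^{-\tau_0^2/2+o(1)}$. Steps 2–4 together yield
$$L^*\ge e^{\mathcal T(\mathbf Z)-\tau^2/2}-o_{\rm P}(1).\tag{A.14}$$

*Step 5: returning to the observed data.* Put $\mathcal T:=\mathcal T(\bar{\mathbf Z})$ and $\mathcal R:=\mathcal T(\mathbf Z)-\mathcal T$. Let $\mathbf Z^\circ$ be a conditionally independent copy of $\mathbf Z$ given the data, and define $\mathcal R^\circ$ from it. The three vectors $\mathbf Z,\mathbf Z^\circ,\bar{\mathbf Z}$ are jointly independent of the signs.

By Step 1 and Chebyshev's inequality, after division by $\sqrt{2N}$, the following limits hold in probability:

* $|\mathbf Z|^2$ and $|\mathbf Z^\circ|^2$ tend to $\tau$;
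* $|\bar{\mathbf Z}|^2$ and the three pairwise inner products tend to $\sigma$, by (A.13);
* the largest squared coordinate tends to zero.

Apply Lemma A.1 conditionally on these vectors. With $v:=\tau^2-\sigma^2$, we obtain
$$\mathcal T\Rightarrow\mathcal N(0,\sigma^2),\qquad \mathcal R\Rightarrow\mathcal N(0,v),\qquad \mathcal R-\mathcal R^\circ\Rightarrow\mathcal N(0,2v).$$
Let $\psi(t):=\mathrm E[e^{\mathrm it\mathcal R}\mid\text{data}]$. Then $\mathrm E\psi(t)\to e^{-vt^2/2}$ and $\mathrm E|\psi(t)|^2\to e^{-vt^2}$. So the conditional law of $\mathcal R$ converges in probability to $\mathcal N(0,v)$.

Truncate the exponential in (A.14), take conditional expectations, and let the truncation level increase. The result is
$$L\ge e^{\mathcal T-\tau^2/2+v/2}-o_{\rm P}(1),$$
which is (A.7). □

### A.4. Proofs of Propositions 3.1 and 3.2.

Write $B(x,y):=\sum_{i\ne j}x_iy_j\langle\Xi_i,\Xi_j\rangle$. Then $Q_a=N+B(x,x)$ for $x_i=a_{R_i}/|a|$.

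PROOF OF PROPOSITION 3.1. Given $\mathbf Y$, the signs are i.i.d. uniform. Along any sequence of unit vectors $x$ with $\max|x_i|\to0$, apply Lindeberg's theorem if $k$ is constant and Lemma A.1 if $k\to\infty$. □

For Proposition 3.2, we absorb the scale in $\rho$, which changes neither $K_G$ nor $\mathcal J(G)$, and rotate the coordinates. We may then take $V=I+H$ as in Lemma A.3.

If the law of $U$ is invariant under coordinate sign changes, then, for independent copies,
$$\mathrm E(U_1'U_2)^4\le3\sum_{j,l}\{\mathrm EU(j)^2U(l)^2\}^2\le3\Big\{\sum_j\mathrm EU(j)^4\Big\}^2.$$
Since $\sum_jU(j)^4\ge1/k$, it follows that
$$\|\mathrm E[\Xi(U)\otimes\Xi(U)]\|=\{\mathrm E\langle\Xi_1,\Xi_2\rangle^2\}^{1/2}\le Ck^2\sum_j\mathrm EU(j)^4.\tag{A.15}$$

LEMMA A.4. *In the setting of Lemma A.3, suppose that $\delta^2=o(k)$, $\sup(|w|+|\tilde w|)=O(1)$ and $\mathrm Ew^2(Y)\to1$. Let $y_i:=w(Y_i)/\sqrt n$. If $n\delta^2=O(k)$, the Kolmogorov distance between the law of $N+B(y,y)$ and $\chi_N^2(n\|\mu\|^2)$ tends to zero. If $n\delta^2/k\to\infty$, then $B(y,y)=n\|\mu\|^2+o_{\rm P}(n\delta^2)$.*

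PROOF. Put $\zeta_i:=w(Y_i)\Xi_i-\mu$. If $k$ is constant, then $U-S\to0$ and $w(Y)-w(\varepsilon)\to0$. So $n^{-1/2}\sum\zeta_i\Rightarrow\mathcal N(0,I)$, and both claims follow.

Let $k\to\infty$. We have
$$U_1'U_2=\frac{S_1'S_2+S_1'HS_2}{\sqrt{(1+T_1)(1+T_2)}},\qquad \mathrm E|S_1'HS_2|^l\le C_l(\delta/k)^l.$$
Hence $\langle\Xi_1,\Xi_2\rangle-\langle\Xi(S_1),\Xi(S_2)\rangle=o(k)$ in every $L^l$. In particular, $\mathrm E\langle\zeta_1,\zeta_2\rangle^4=O(N^2)$.

The kernel $\langle\Xi(S_1),\Xi(S_2)\rangle^2/N-1$ is centered, rotation-invariant and bounded in $L^2$. Each nonconstant space of spherical harmonics has dimension at least $k$, so the kernel has operator norm $O(k^{-1/2})$. Apply it to the bounded function $\mathrm E[w^2(Y)\mid S]$. This shows that $\Gamma_0:=\mathrm E[w^2(Y)\Xi(U)\otimes\Xi(U)]$ satisfies $\|\Gamma_0\|^2=N+o(N)$. Since $\operatorname{tr}\Gamma_0=N+o(N)$ and $\|\mu\|^2=o(k)$, the covariance $\Gamma$ of $\zeta_1$ satisfies $\|\Gamma-I\|=o(k)$.

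Finally,
$$B(y,y)=(n-1)\|\mu\|^2+\frac{2(n-1)}n\sum_i\langle\mu,\zeta_i\rangle+\frac2n\sum_{i<j}\langle\zeta_i,\zeta_j\rangle.\tag{A.16}$$
The middle term has variance $o(kn\delta^2)$. By Lemma A.1, the last term divided by $\sqrt{2N}$ is asymptotically standard normal. □

PROOF OF PROPOSITION 3.2(i). If $n\delta^2=O(k)$, apply Lemmas A.3 and A.4 with $w=1$, noting that $c_k\delta/(k+2)=ks$.

Suppose that $n\delta^2/k\to\infty$. The variable $\mathcal D:=S'H^2S-T^2$ is nonnegative, with
$$\mathrm E\mathcal D=\frac{\delta^2}{k+2},\qquad \mathrm E[\mathcal D(1+T)]\le\mathrm E[S'H^2S\cdot S'VS]\le\frac{3\delta^2}{k+2}.$$
By (A.2) and Cauchy–Schwarz,
$$\|\mu\|\ge\frac{\langle\mu,H\rangle}\delta=\frac{c_k}\delta\,\mathrm E\frac{\mathcal D}{1+T}\ge\frac{c_k\delta}{3(k+2)}\ge\frac\delta6.$$
Moreover,
$$\sum_jU(j)^4\le4\sum_j(1+h_j)^2S(j)^4+1\{T<-1/2\}.$$
So (A.15) gives $\|\Gamma\|\le C(k+\delta^2)=o(n\|\mu\|^2)$. By (A.16), $Q_S-N$ has mean $(n-1)\|\mu\|^2$ and variance at most $4n\|\mu\|^2\|\Gamma\|+2\|\Gamma\|^2$. Chebyshev's inequality concludes. □

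PROOF OF PROPOSITION 3.2(ii). Let $b\in C^1[0,1]$ have unit $L^2$ norm and lie within $\epsilon$ of the limit of $b_n/\|b_n\|_{L^2}$. Let $\varepsilon^*$ be the log-radius under $G_n^*$, with density $f^*$ and distribution function $F^*$. Put $w:=b\circ F^*$, $y_i:=w(Y_i)/\sqrt n$ and $x_i:=a_{R_i}/|a|$.

*Step 1: independent weights.* In both cases $\mathcal I(G_n^*)=O(k^2)$. By Cauchy–Schwarz,
$$f^*\le Ck,\qquad |f^*(t)-f^*(t')|\le Ck\,|F^*(t)-F^*(t')|^{1/2}.$$
Thus $F^*$, $w$ and $\tilde w$ are uniformly bounded and equicontinuous on the scale $1/k$.

There is a coupling under which $k(Y-\varepsilon^*)\to0$ in probability. In case (a), this holds because $kT=O_{\rm P}(\delta)$. In case (b), $ks_n$ is bounded and $T/(2s_n)\Rightarrow\mathcal N(0,1)$, by Lyapunov's theorem applied to $\sum_jh_j(\boldsymbol\xi(j)^2-1)$. It follows that
$$\mathrm Ew^2(Y)\to1,\qquad \mathrm E\tilde w(Y)=k^{-1}\int bK_{G_n^*}+o(1),\qquad \max_i|R_i/n-F^*(Y_i)|=o_{\rm P}(1).$$
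The last relation and (S) give $|x-y|\le\epsilon+o_{\rm P}(1)$.

In (A.3), we have $v\to0$ in case (a) and $\|H\|_{\rm op}=o(\delta)$ in case (b). Hence Lemma A.4 applies, with
$$|n\|\mu\|^2-\lambda|\le(C\epsilon+o(1))\,n\delta^2.$$
It remains to control $B(x,x)-B(y,y)=B(x-y,x+y)$.

*Step 2: a conditional bound.* Given $\mathbf Y$, the signs are independent, and their laws are invariant under coordinate sign changes. Define
$$\mu_i:=\mathrm E[\Xi_i\mid Y_i],\qquad \gamma_i:=k\,\mathrm E\Big[\sum_jU_i(j)^4\Bigm|Y_i\Big]\ge1,\qquad \Theta:=\sup_{|z|=1}\Big\|\sum_iz_i\mu_i\Big\|^2.$$
Let $z$ and $\tilde z$ be $\mathbf Y$-measurable vectors, and center each $\Xi_i$ at $\mu_i$ in $B(z,\tilde z)$. The constant term is at most $2\Theta|z||\tilde z|$ in absolute value. By (A.15), one linear term has conditional variance at most $Ck\Theta|\tilde z|^2\sum\gamma_iz_i^2$, and the other is symmetric. The quadratic term has conditional variance at most $Ck^2(\sum\gamma_iz_i^2)(\sum\gamma_i\tilde z_i^2)$. Therefore
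$$\mathrm E[B(z,\tilde z)^2\mid\mathbf Y]\le C(k+\Theta)^2\Big(\sum_i\gamma_iz_i^2\Big)\Big(\sum_i\gamma_i\tilde z_i^2\Big).\tag{A.17}$$

*Step 3: $\Theta=O_{\rm P}(k+n\delta^2)$.* In case (a), integrate by parts in $\varepsilon$ in (A.2), for arbitrary test functions $w$. This yields
$$\mathrm E[\Xi(U)_{jj}\mid Y]=(c_k/k)\,\mathrm E[\kappa(\varepsilon)D_j\mid Y].$$
By (A.1), $\mathrm E\Theta\le n\mathrm E\|\mu_1\|^2\le Cn\delta^2$.

In case (b), $\Theta^{1/2}$ is the operator norm of the conditional expectation of the $n\times k$ matrix with entries $c_k(S_i(j)^2-1/k)+c_kD_{ij}$. By (A.1), the second summand has mean squared Frobenius norm $O(n\delta^2)$. For the first, $k(S_i(j)^2-1/k)$ is the conditional expectation, given $S_i$, of the row-centered version of $\boldsymbol\xi_i(j)^2-1$. By Latała's theorem [14], an $n\times k$ matrix of independent centered entries with bounded fourth moments has expected operator norm $O(\sqrt n+\sqrt k)$. Jensen's inequality gives $\mathrm E\Theta^{1/2}=O(\sqrt k)$.

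*Step 4: the weights $\gamma_i$.* If $k$ is constant, then $\gamma_i\le k$. Let $k\to\infty$. Since $\delta=O(1)$, we have
$$k\sum_jU(j)^4\le\frac{Ck\sum_j\boldsymbol\xi(j)^4}{|\boldsymbol\xi|^4(1+T)^2}.$$
Outside an event of probability $O(k^{-l})$ for every $l$, we have $\sum\boldsymbol\xi(j)^4\le4k$, $|\boldsymbol\xi|^2\ge k/2$ and $T\ge-1/2$. The left side never exceeds $k$. Thus, for some constant $C_0\ge4$,
$$\mathrm E(\gamma_1-C_0)_+\le C_lk^{-l}\qquad\text{for every }l.$$

In case (a) there is a second bound. Let $\mathrm{TV}$ be the total variation distance between the conditional law of $U$ given $Y$ and the uniform law. The logarithm of the conditional density has gradient of norm at most $C\delta|\kappa(\varepsilon)|$. The Pinsker and logarithmic Sobolev inequalities give $\mathrm E\,\mathrm{TV}^2\le Ck\delta^2$. Since $\gamma_1\le3+k\,\mathrm{TV}$,
$$n\mathrm E(\gamma_1-C_0)_+\le nk^2\,\mathrm E\,\mathrm{TV}^2\le Ck^4\log^2n.$$

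Use the second bound when $k\le n^{\eta/5}$ and the first otherwise. In both cases, $\sum_i(\gamma_i-C_0)_+=o_{\rm P}(n^\eta)$, with $\eta\le1$ as in (S). Since $\max_i(x_i\pm y_i)^2=O_{\rm P}(n^{-\eta})$,
$$\sum_i\gamma_i(x_i\pm y_i)^2\le C|x\pm y|^2+o_{\rm P}(1).$$

By (A.17), the conditional root mean square of $B(x-y,x+y)$ is at most $C(k+\Theta)(\epsilon+o_{\rm P}(1))$. The variable $\Theta$ does not depend on $\epsilon$. Combine this with Steps 1 and 3 and the assumption $n\delta^2=O(k+\lambda)$, and let $\epsilon\downarrow0$. □

### A.5. Proof of Proposition 3.3.

*Validity and the deterministic scores.* Averaging and truncation converge to the identity uniformly on compact subsets of $L^2$. Under (R), the $G_n$-scores therefore satisfy (S) with $b_n=K_{G_n}/k$, as well as the condition of Proposition 3.1. The same applies to the $G_n^{s_n}$-scores in part (ii).

Discrete orthogonality of the cosines gives $\max_i\hat a_i^2/|\hat a|^2\le(2M+1)/n$. So the estimated scores also yield a valid test. The safeguard has null probability $O(\log^{-2}(n/k))$, because $Q_S$ has null mean $N$ and variance at most $2N$.

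*The estimated scores.* Consider an alternative as in Proposition 3.2(ii), with both $(G_n)$ and $(G_n^*)$ satisfying (R). Let $f_Y$, $F_Y$ and $K_Y$ be the density, distribution function and score function associated with the law of $Y$. Lemma A.2(ii) and the coupling in Step 1 above give
$$\|K_Y-K_{G_n^*}\|_{L^2}=o(k).$$

Define $\ell(u):=\int_0^u(k-K_Y)$. Then $f_Y=\ell\circ F_Y$, $\ell(0)=\ell(1)=0$, and $|\ell(u)-\ell(u')|\le Ck|u-u'|^{1/2}$. The cosine coefficients of $K_Y/k$ are therefore $\theta_0=1$ and $\theta_j=k^{-1}\int e_j'\ell$ for $j\ge1$.

The variables $F_Y(Y_{(i)})$ are uniform order statistics. Uniformly in $i$, their exponential representation gives
$$F_Y(Y_{(i)})=\frac in+O_{\rm P}(n^{-1/2}),\qquad F_Y(Y_{(i+p)})-F_Y(Y_{(i)})=\frac pn\{1+O_{\rm P}(n^{-1/5})\}.$$
By the mean value theorem, still uniformly in $i$,
$$\frac{p/n}{Y_{(i+p)}-Y_{(i)}}=\ell(i/n)+O_{\rm P}(kn^{-1/5}).$$
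Thus $\max_{j\le M}|\hat\theta_j-\theta_j|=O_{\rm P}(M^2n^{-1/5})$. Cosine partial sums converge uniformly on compact subsets of $L^2$, and evaluation on the grid adds an error $O_{\rm P}(M^2/n)$. Hence (S) holds with $b_n=K_{G_n^*}/k$.

*Conclusion.* For (i), take any $V_n$ with $\delta(V_n)\ge\delta_n$. If $n\delta^2(V_n)\le k\log^2(n/k)$, Proposition 3.2(ii) gives power at least $\pi_N(ns_n^2\mathcal J(G_n))-o(1)$. Otherwise, Proposition 3.2(i) shows that the safeguard rejects with probability tending to one. Proposition 2.1(a) supplies the matching upper bound.

Part (ii) follows from case (b) of Propositions 3.2(ii) and 2.1.

For (iii) and (iv), Proposition 3.2(i) gives $\beta_n(\phi_S)=\pi_N(nk^2s_n^2)+o(1)$. By (1.1),
$$0\le\lambda_n-nk^2s_n^2\le\min\{n,\,ns_n^2\mathcal I(G_n)\},$$
which is $o(k)$ under either hypothesis. Proposition 2.1, applied along subsequences for (iv), completes the proof. □
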